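\documentclass[notitlepage,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\DL}{\mathcal{D}_T(L_1)}
\newcommand{\CL}{\mathcal{C}_T(L_1)}
\newcommand{\SP}{\mathrm{SP}}

\begin{document}

\title[A short proof of the fluid limit for growing Jackson networks]{The fluid limit of growing open Jackson networks:\\ A short proof through a static traffic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


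\begin{abstract}
Clarke, Pang and Wu showed that a Jackson network with $N$ stations, with time and space scaled by $N^\alpha$, stays within $O(N^{-\alpha/2})$ of a fluid model indexed by $[0,1]$. We give a short, self-contained proof that does not construct a reflection map. The fluid model is obtained by solving a static traffic equation at each time, and concavity in time shows that these static solutions form a dynamic one. The stochastic network is then compared with the fluid model in a single step, with the routing error treated as part of the input. The resulting bound is explicit, holds for every $N$, and needs no spectral condition on the finite routing matrices. For bounded service rates it measures the routing error in the cut norm, and so it also covers networks on sparse expander graphs.
\end{abstract}

\keywords{Growing Jackson network, fluid limit, traffic equation, Skorokhod problem, rate of convergence, cut norm}

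\maketitle

\section{Introduction}
\label{sec:intro}

Jackson networks \cite{Jackson} are the basic model for jobs that move at random among single-server stations. With a fixed number of stations, the queue lengths obey a law of large numbers whose limit solves a Skorokhod problem in the orthant \cite{ChenYao,Whitt}. Clarke, Pang and Wu \cite{CPW} recently let the number of stations grow together with the scaling parameter. Their main result \cite[Theorem 2.1]{CPW} states that, if the data of the $N$-station network approach a limit at rate $N^{-\alpha/2}$, then the scaled queue lengths approach an infinite-dimensional fluid model at the same rate.

Their proof first develops an infinite-dimensional reflection map for all c\`adl\`ag inputs, using minimal regulators and an order-theoretic fixed point theorem. It then establishes Lipschitz dependence on the input and on the reflection operator, with constants that are uniform along the sequence of networks. Finally, it links the stochastic network to the limit through an intermediate $N$-dimensional fluid network.

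In this paper we prove the same theorem from two observations.

First, \emph{the fluid model is static}. Write $q$, $\lambda$, $\mu$ for the initial contents, arrival rates and service rates, and $\bF$ for the transposed routing operator. The amount of fluid served by time $t$ solves
\begin{equation}\label{eq:traffic}
\bar D(t)=\mu t\wedge\big(q+\lambda t+\bF\bar D(t)\big),
\end{equation}
an equation that involves no time other than $t$. It says that each station has either worked at full capacity throughout or served everything it has received. Monotone iteration solves \eqref{eq:traffic}. The solution is concave in $t$, and this yields the dynamic conditions in the definition of the fluid model.

Second, \emph{the stochastic network solves a Skorokhod problem for the limiting operator} $\bF$. The difference between its own routing operator and $\bF$ can be moved into the input, where it acts on a quantity bounded by the service capacity. One elementary inequality between two solutions of the same problem, together with Doob's inequality, then finishes the proof.

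We therefore need no existence theory for general inputs, in finite or infinite dimension, and no intermediate process. We also need no continuity theorem in the reflection operator and no bounds on powers of the finite routing matrices. Beyond measure theory, the proof uses only Gelfand's formula for the spectral radius, Dynkin's formula and Doob's inequality.

\subsection{Literature Review}
The model, the fluid limit and the rate $N^{-\alpha/2}$ are due to \cite{CPW}. In the sequel \cite{CPW2}, the same authors construct the reflection map by a contraction argument, after conjugating $\bF$ with a positive eigenfunction. That construction assumes quasi-compactness and eventual strong positivity, so it does not cover every kernel allowed in \cite{CPW}. Neither condition is needed here. Atar \cite{Atar} studies growing exchangeable Jackson networks under diffusive scaling, where the limit is a nonlinear reflected Brownian motion.

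Our tools have classical ancestors. For finitely many stations and $q=0$, equation \eqref{eq:traffic} is the traffic equation of Goodman and Massey \cite{GM}, which underlies the fluid analysis of Chen and Mandelbaum \cite{CM}. The idea that a static complementarity problem with a monotone solution also solves the incremental problem belongs to the theory of parametric linear complementarity; see Cottle \cite{Cottle}. The Neumann series bound of Lemma \ref{lem:compare} is known from \cite{CW} and \cite[Section 14.2]{Whitt} in finite dimension, and from \cite[Theorem 3.6]{CPW} in the present setting, where it is derived from the convergence of Picard iterates. We obtain it directly by the usual barrier argument for one-dimensional reflection. Moving a perturbation of the reflection matrix into the input is also a familiar device. Lemma \ref{lem:noise} is a standard estimate, and is the same as the first bound in \cite[Lemma 4.3]{CPW}. The contribution of this paper is to show that these elementary steps suffice, and that they give the stronger bound \eqref{eq:general}.

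\subsection{Organization of the Paper}
Section \ref{sec:model} describes the model and states the results. Section \ref{sec:fluid} contains the two deterministic steps, and Section \ref{sec:conv} applies them to the network. Appendix \ref{sec:appendix} recovers the Skorokhod theory of \cite{CPW} for general inputs. It is not used elsewhere.

\subsection{Definitions and Notation}
Fix $T>0$ and write $L_1=L_1[0,1]$, with norm $\|\cdot\|_1$. For a jointly measurable $f=\{f_u(t):u\in[0,1],\,t\in[0,T]\}$, put
\[
f^*_u:=\sup_{0\le t\le T}|f_u(t)|,\qquad \|f\|_{T,1}:=\|f^*\|_1 .
\]
The space $\DL$ consists of those $f$ with c\`adl\`ag paths $f_u$ and $\|f\|_{T,1}<\infty$, and $\CL$ is the subspace with continuous paths. Relations between such functions are understood to hold for all $t$, outside one null set of $u$ (see Remark \ref{rem:everywhere}).

{\it Operators.} A measurable kernel $F$ on $[0,1]^2$ acts on the variable $u$ by $(\bF f)_u:=\int_0^1F(u,v)f_v\,dv$. We always assume that $\|\bF\|_{op}:=\sup_v\int_0^1|F(u,v)|\,du$ is finite. By Tonelli's theorem and dominated convergence, $\bF$ maps each of $L_1$, $\DL$ and $\CL$ into itself, with norm at most $\|\bF\|_{op}$. If $F\ge0$, then $(\bF f)^*\le\bF f^*$. The identity operator is $\Id$. If the spectral radius $\rho(\bF)$ on $L_1$ is less than $1$, then Gelfand's formula $\rho(\bF)=\lim_k\|\bF^k\|_{L_1\to L_1}^{1/k}$ gives
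\[
\Lambda_F:=\sum_{k\ge0}\|\bF^k\|_{L_1\to L_1}<\infty .
\]

{\it Step functions.} Let $K^N_1=[0,1/N]$ and $K^N_i=((i-1)/N,i/N]$ for $2\le i\le N$. We identify $x\in\RR^N$ with the function equal to $x_i$ on $K^N_i$, so that $\|x\|_1=\frac1N\sum_i|x_i|$. Products, minima and positive parts are taken pointwise.

\section{Model and Main Results}
\label{sec:model}

\subsection{Open Jackson Network Model}
There are $N$ single-server stations. Station $i$ has Poisson arrivals of rate $\lambda^N_i$ and exponential services of rate $\mu^N_i$. A job served at $i$ moves to $j$ with probability $p^N_{ij}$, and leaves with probability $p^N_{i0}=1-\sum_{j=1}^Np^N_{ij}\ge0$. The vector of queue lengths $Q^N$ is thus the Markov chain on $\mathbb{Z}_+^N$ with transitions
\[
x\to x+e_i\ \text{ at rate }\lambda^N_i,\qquad
x\to x-e_i+e_j\ \text{ at rate }\mu^N_ip^N_{ij}1_{\{x_i>0\}},
\]
for $1\le i\le N$ and $0\le j\le N$, where $e_1,\dots,e_N$ are the unit vectors and $e_0=0$. The initial state may be random.

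\subsection{Scaling Assumptions}
Fix $\alpha>0$ and set
\[
\bar Q^N(t):=N^{-\alpha}Q^N(N^\alpha t),\qquad q^N:=\bar Q^N(0).
\]
Let $G^N(u,v):=Np^N_{ij}$ on $K^N_i\times K^N_j$, and let $\bF^N$ have the transposed kernel $F^N(u,v):=G^N(v,u)$. On step functions, $(\bF^Nx)_i=\sum_{j=1}^Np^N_{ji}x_j$.

\begin{assumption}\label{as:limit}
The functions $q,\lambda,\mu\in L_1$ are deterministic and nonnegative. The kernel $G\ge0$ satisfies $\int_0^1G(u,v)\,dv\le1$ for all $u$, and the operator $\bF$ with kernel $F(u,v):=G(v,u)$ has $\rho(\bF)<1$.
\end{assumption}

\begin{assumption}\label{as:rate}
There is a constant $C$ such that, for all $N$,
\[
\max\big\{\E\|q^N-q\|_1,\ \|\lambda^N-\lambda\|_1,\ \|\mu^N-\mu\|_1,\ \|\bF^N-\bF\|_{op}\big\}\le CN^{-\alpha/2}.
\]
\end{assumption}

Both are implied by Assumptions 2.1 and 2.2 of \cite{CPW}, which also require that $\mu>0$ and that each matrix $P^N=(p^N_{ij})_{i,j=1}^N$ have spectral radius less than $1$.

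\subsection{Convergence}

\begin{definition}\label{def:fluid}
Let $X\in\DL$. A pair $(Z,Y)\in\DL^2$ solves the Skorokhod problem $\SP(X,\bF)$ if
\begin{gather}
Z=X+(\Id-\bF)Y\ge0,\label{eq:sp1}\\
Y_u(0)=0,\qquad Y_u\text{ is nondecreasing},\qquad \int_{[0,T]}1_{\{Z_u(t)>0\}}\,dY_u(t)=0.\label{eq:sp2}
\end{gather}
The fluid model is a solution $(\bar Q,\bar Y)$ of $\SP(\bar X,\bF)$, where
\[
\bar X(t):=q+\lambda t-(\Id-\bF)\mu t .
\]
\end{definition}

This is \cite[Definition 2.1]{CPW}, where $\bar Y_u$ is written as $\mu_u$ times an idle time.

\begin{prop}\label{prop:fluid}
Under Assumption \ref{as:limit}, the fluid model exists, is unique, and lies in $\CL^2$. For each $t$, the function $\bar D(t):=\mu t-\bar Y(t)$ is the only solution in $L_1$ of \eqref{eq:traffic}.
\end{prop}

We measure the routing error by its largest effect on the flow rates, over all possible sets of busy stations:
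\begin{equation}\label{eq:Delta}
\Delta_N:=\max_{b\in\{0,1\}^N}\big\|(\bF^N-\bF)(\mu^Nb)\big\|_1\ \le\ \|\bF^N-\bF\|_{op}\,\|\mu^N\|_1 .
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:limit}, for every $N\ge1$,
\begin{equation}\label{eq:general}
\begin{split}
\E\|\bar Q^N-\bar Q\|_{T,1}\le2\Lambda_F\Big[&\E\|q^N-q\|_1+T\big(\|\lambda^N-\lambda\|_1+2\|\mu^N-\mu\|_1+\Delta_N\big)\\
&+2N^{-\alpha/2}\sqrt{T(\|\lambda^N\|_1+2\|\mu^N\|_1)}\,\Big].
\end{split}
\end{equation}
If Assumption \ref{as:rate} also holds, then for every $N\ge1$,
\begin{equation}\label{eq:main}
\frac1N\sum_{i=1}^N\E\sup_{0\le t\le T}\bigg|\bar Q^N_i(t)-N\int_{(i-1)/N}^{i/N}\bar Q_u(t)\,du\bigg|
\le\E\|\bar Q^N-\bar Q\|_{T,1}\le\kappa_TN^{-\alpha/2},
\end{equation}
where $\kappa_T:=2\Lambda_F\big[C+CT(3+\|\mu\|_1+C)+2\sqrt{T(\|\lambda\|_1+2\|\mu\|_1+3C)}\,\big]$.
\end{theorem}

The outer inequality in \eqref{eq:main} is \cite[Theorem 2.1]{CPW}. The next statement is \cite[Theorem 2.2]{CPW}, with a rate added. Let $\nu^N:=\frac1N\sum_i\delta_{\bar Q^N_i}$ and $\bar\nu:=\int_0^1\delta_{\bar Q_u}\,du$, and let $W_1$ be the Wasserstein-$1$ distance for the Skorokhod metric on $D([0,T],\RR)$.

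\begin{coro}\label{coro:emp}
Under Assumptions \ref{as:limit} and \ref{as:rate}, $\E\,W_1(\nu^N,\bar\nu)\le\kappa_TN^{-\alpha/2}$. The same bound holds for $\E\,|\int h\,d\nu^N-\int h\,d\bar\nu|$ whenever $h\colon D([0,T],\RR)\to\RR$ is $1$-Lipschitz for the uniform metric.
\end{coro}

\begin{remark}\label{rem:cut}
The bound \eqref{eq:general} reaches beyond convergence in operator norm. Suppose that $\mu^N_i\le m$ for all $i$ and $N$. The cut norm $\|W\|_\square$ of a kernel is the supremum of $|\iint W(u,v)f_ug_v\,du\,dv|$ over measurable $f,g$ with values in $[0,1]$; see \cite{Lovasz}. Splitting the function in \eqref{eq:Delta} into its positive and negative parts gives
\[
\Delta_N\le2m\|G^N-G\|_\square .
\]

For a sparse example, let $P^N$ be $\theta\in(0,1)$ times the transition matrix of simple random walk on a $d_N$-regular graph, and take $G\equiv\theta$. Let $\sigma_N$ be the Euclidean operator norm of that transition matrix on vectors of mean zero. Since $\|\cdot\|_1\le\|\cdot\|_2$ on $[0,1]$, we have $\Delta_N\le\theta m\sigma_N$. Hence the fluid limit holds as soon as $\sigma_N\to0$ and $q^N,\lambda^N,\mu^N$ converge. On the other hand, $\|\bF^N-\bF\|_{op}=2\theta(1-d_N/N)$, which tends to $2\theta$ when $d_N=o(N)$.
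\end{remark}

\section{The Infinite-Dimensional Fluid Model}
\label{sec:fluid}

\subsection{Comparison of Two Solutions}
The following lemma concerns two given solutions. It makes no claim of existence.

\begin{lemma}\label{lem:compare}
Let $F\ge0$ and $\rho(\bF)<1$. If $(Z,Y)$ solves $\SP(X,\bF)$ and $(Z',Y')$ solves $\SP(X',\bF)$, then
\[
\|Y-Y'\|_{T,1}\le\Lambda_F\|X-X'\|_{T,1},\qquad \|Z-Z'\|_{T,1}\le2\Lambda_F\|X-X'\|_{T,1}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon:=(X-X')^*$, $\delta:=(Y-Y')^*$ and $c:=\varepsilon+\bF\delta$, all in $L_1$. By \eqref{eq:sp1},
\begin{equation}\label{eq:gap}
\big((Z-Z')-(Y-Y')\big)^*\le c .
\end{equation}
Fix $u$ and $t$, and let $J:=\{s\in[0,t]:Y_u(s)>Y'_u(t)+c_u\}$. For $s\in J$ we have $Y_u(s)-Y'_u(s)>c_u$, so $Z_u(s)>Z'_u(s)\ge0$ by \eqref{eq:gap}. By \eqref{eq:sp2}, the measure $dY_u$ gives no mass to $J$. The set $[0,t]\setminus J$ is an interval starting at $0$ on which $Y_u\le Y'_u(t)+c_u$. Therefore
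\[
Y_u(t)=\int_{[0,t]\setminus J}dY_u\le Y'_u(t)+c_u .
\]
By symmetry $\delta\le c$, and then \eqref{eq:gap} gives $(Z-Z')^*\le2c$. Finally, $c=\varepsilon+\bF\delta\le\varepsilon+\bF c$. Iterating gives $c\le\sum_{j<k}\bF^j\varepsilon+\bF^kc$. Taking norms and letting $k\to\infty$ gives $\|c\|_1\le\Lambda_F\|\varepsilon\|_1$.
\end{proof}

\subsection{Construction and Characterization}

\begin{proof}[Proof of Proposition \ref{prop:fluid}]
We work on the set of $u$ with $(\bF\mu)_u<\infty$, which has full measure. For all $t\ge0$, define
\[
D^0(t):=0,\qquad D^{k+1}(t):=\mu t\wedge\big(q+\lambda t+\bF D^k(t)\big).
\]
By induction, $0\le D^k(t)\le D^{k+1}(t)\le\mu t$. Also by induction, each $D^k_u$ is concave in $t$, since concavity is preserved by minima and by integration against a nonnegative kernel. The pointwise limit $\bar D$ is therefore concave in $t$, and it satisfies \eqref{eq:traffic} by monotone convergence.

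Set $\bar Y(t):=\mu t-\bar D(t)$ and $\bar Q:=\bar X+(\Id-\bF)\bar Y$. Each $\bar Y_u$ is convex on $[0,\infty)$ with $0\le\bar Y_u(t)\le\mu_ut$. Hence it is continuous, nondecreasing and zero at the origin, and $\bar Y,\bar Q\in\CL$. Writing $A(t):=q+\lambda t+\bF\bar D(t)$, we have $\bar Q=A-\bar D$ and $\bar D(t)=\mu t\wedge A(t)$, so that
\[
\bar Q(t)=[A(t)-\mu t]^+,\qquad \bar Y(t)=[\mu t-A(t)]^+ .
\]
Thus $\bar Q\ge0$. Moreover, $\{t:\bar Q_u(t)>0\}$ is contained in the interval $\{t:\bar Y_u(t)=0\}$, to which $d\bar Y_u$ gives no mass. So $(\bar Q,\bar Y)$ solves $\SP(\bar X,\bF)$, and it is the only solution by Lemma \ref{lem:compare}.

If $d,d'\in L_1$ both solve \eqref{eq:traffic} for the same $t$, then $|d-d'|\le\bF|d-d'|\le\dots\le\bF^k|d-d'|$. The right side tends to $0$ in $L_1$, so $d=d'$.
\end{proof}

\begin{remark}\label{rem:everywhere}
In \cite{CPW} the fluid equations are imposed at every $u$. The construction above satisfies them at every $u$ with $(\bF\mu)_u<\infty$, that is, wherever $\bar X_u$ is defined. Uniqueness also holds at each such $u$. Indeed, the inequality $\delta_u\le\varepsilon_u+(\bF\delta)_u$ holds wherever both pairs satisfy the equations, and $\delta=0$ a.e.\ forces $\bF\delta=0$ everywhere.
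\end{remark}

\section{Proofs for Convergence Results}
\label{sec:conv}

\subsection{The Martingale Term}
Let $b^N_i(t):=1_{\{\bar Q^N_i(t)>0\}}$, and define the used and unused service capacities
\[
\bar D^N(t):=\int_0^t\mu^Nb^N(s)\,ds,\qquad \bar Y^N(t):=\mu^Nt-\bar D^N(t).
\]
Since $d\bar Y^N_i(t)=\mu^N_i1_{\{\bar Q^N_i(t)=0\}}\,dt$, the pair $(\bar Q^N,\bar Y^N)$ satisfies \eqref{eq:sp2}. Define the $\RR^N$-valued process $M^N$ by
\begin{equation}\label{eq:balance}
\bar Q^N(t)=q^N+\lambda^Nt-(\Id-\bF^N)\bar D^N(t)+M^N(t).
\end{equation}

\begin{lemma}\label{lem:noise}
We have $\E\|M^N\|_{T,1}\le2N^{-\alpha/2}\sqrt{T(\|\lambda^N\|_1+2\|\mu^N\|_1)}$.
\end{lemma}

\begin{proof}
The coordinate $\bar Q^N_i$ jumps by $\pm N^{-\alpha}$ at the bounded rates $N^\alpha r^\pm_i(t)$, where
\[
r^+_i=\lambda^N_i+\sum_{j\ne i}p^N_{ji}\mu^N_jb^N_j,\qquad r^-_i=(1-p^N_{ii})\mu^N_ib^N_i .
\]
By \eqref{eq:balance}, $M^N_i(t)=\bar Q^N_i(t)-q^N_i-\int_0^t(r^+_i-r^-_i)\,ds$. By Dynkin's formula, this is a square-integrable martingale with
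\[
\E\,M^N_i(T)^2=N^{-\alpha}\,\E\int_0^T(r^+_i+r^-_i)\,ds .
\]
The rows of $P^N$ sum to at most $1$, so $\frac1N\sum_i(r^+_i+r^-_i)\le\|\lambda^N\|_1+2\|\mu^N\|_1$. The Cauchy--Schwarz inequality and Doob's $L^2$ inequality now give
\[
\big(\E\|M^N\|_{T,1}\big)^2\le\frac1N\sum_{i=1}^N\E\sup_{t\le T}M^N_i(t)^2\le\frac4N\sum_{i=1}^N\E\,M^N_i(T)^2\le\frac{4T}{N^{\alpha}}\big(\|\lambda^N\|_1+2\|\mu^N\|_1\big).\qedhere
\]
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In \eqref{eq:balance}, substitute
\[
(\Id-\bF^N)\bar D^N(t)=(\Id-\bF)\big(\mu^Nt-\bar Y^N(t)\big)-(\bF^N-\bF)\bar D^N(t).
\]
This shows that, path by path, $(\bar Q^N,\bar Y^N)$ solves $\SP(X^N,\bF)$ with
\[
X^N(t):=q^N+\lambda^Nt-(\Id-\bF)\mu^Nt+(\bF^N-\bF)\bar D^N(t)+M^N(t).
\]
By Fubini's theorem, the routing term satisfies
\[
\|(\bF^N-\bF)\bar D^N\|_{T,1}\le\int_0^T\big\|(\bF^N-\bF)(\mu^Nb^N(s))\big\|_1\,ds\le T\Delta_N .
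\]
Since $\|\bF\|_{op}\le1$, Lemma \ref{lem:compare} yields
\begin{align*}
\|\bar Q^N-\bar Q\|_{T,1}&\le2\Lambda_F\|X^N-\bar X\|_{T,1}\\
&\le2\Lambda_F\Big[\|q^N-q\|_1+T\big(\|\lambda^N-\lambda\|_1+2\|\mu^N-\mu\|_1+\Delta_N\big)+\|M^N\|_{T,1}\Big].
\end{align*}
Taking expectations and using Lemma \ref{lem:noise} proves \eqref{eq:general}.

Under Assumption \ref{as:rate} we have $\|\lambda^N\|_1\le\|\lambda\|_1+C$ and $\|\mu^N\|_1\le\|\mu\|_1+C$. So \eqref{eq:general} and \eqref{eq:Delta} give the second inequality in \eqref{eq:main}. The first follows by summing over $i$ the bound
\[
\frac1N\sup_{t\le T}\bigg|\bar Q^N_i(t)-N\int_{K^N_i}\bar Q_u(t)\,du\bigg|\le\int_{K^N_i}(\bar Q^N-\bar Q)^*_u\,du .\qedhere
\]
\end{proof}

\subsection{Convergence of the Empirical Measure}

\begin{proof}[Proof of Corollary \ref{coro:emp}]
If $h$ is $1$-Lipschitz for the uniform metric, then
\[
\bigg|\int h\,d\nu^N-\int h\,d\bar\nu\bigg|=\bigg|\int_0^1\big(h(\bar Q^N_u)-h(\bar Q_u)\big)\,du\bigg|\le\|\bar Q^N-\bar Q\|_{T,1}.
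\]
The uniform metric dominates the Skorokhod metric, so also $W_1(\nu^N,\bar\nu)\le\|\bar Q^N-\bar Q\|_{T,1}$. Now apply \eqref{eq:main}.
\end{proof}

\appendix

\section{The Skorokhod Problem with a General Input}
\label{sec:appendix}

The next result recovers the well-posedness and Lipschitz continuity of the Skorokhod problem from \cite[Theorems 3.1, 3.6 and 3.7]{CPW}, without the condition $\|\bF\|_{op}\le1$. Existence uses the Picard iteration of Harrison and Reiman \cite{HR}.

\begin{theorem}
Let $F\ge0$ and $\rho(\bF)<1$, and let $X\in\DL$ with $X(0)\ge0$. Then $\SP(X,\bF)$ has a unique solution $(Z,Y)$, which has continuous paths if $X$ does. If $(X',\bF')$ satisfies the same hypotheses and has solution $(Z',Y')$, then
\[
\max\Big\{\|Y-Y'\|_{T,1},\ \tfrac12\|Z-Z'\|_{T,1}\Big\}\le\Lambda_F\Big(\|X-X'\|_{T,1}+\Lambda_{F'}\|\bF-\bF'\|_{op}\|X'\|_{T,1}\Big).
\]
\end{theorem}

\begin{proof}
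We use Skorokhod's one-dimensional lemma \cite[Theorem 6.1]{ChenYao}. It states that, for a c\`adl\`ag $x$ with $x(0)\ge0$, the function $\psi(x)(t):=\sup_{s\le t}[-x(s)]^+$ is c\`adl\`ag, nondecreasing and zero at the origin, that $x+\psi(x)\ge0$, and that $d\psi(x)$ gives no mass to $\{x+\psi(x)>0\}$.

Set $Y^0:=0$ and $Y^{k+1}_u:=\psi\big(X_u-(\bF Y^k)_u\big)$. The map $\psi$ is $1$-Lipschitz for the uniform norm, so $(Y^{k+1}-Y^k)^*\le\bF^kX^*$ by induction. Let $R_k:=\sum_{j\ge k}\bF^jX^*$. Since $R_0\in L_1$, we have $R_k\downarrow0$ a.e. Hence, for a.e.\ $u$, the paths $Y^k_u$ converge uniformly to a path $Y_u$, and
\[
(Y-Y^k)^*\le R_k,\qquad (\bF Y-\bF Y^k)^*\le R_{k+1}.
\]
It follows that $Y\in\DL$ and $Y_u=\psi\big(X_u-(\bF Y)_u\big)$. By the one-dimensional lemma, $Y$ and $Z:=X+(\Id-\bF)Y$ solve $\SP(X,\bF)$. If $X$ has continuous paths, then so do all the $Y^k$, and hence so do $Y$ and $Z$. Uniqueness follows from Lemma \ref{lem:compare}.

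For the last claim, comparing $(Z',Y')$ with the zero solution of $\SP(0,\bF')$ gives $\|Y'\|_{T,1}\le\Lambda_{F'}\|X'\|_{T,1}$. The pair $(Z',Y')$ also solves $\SP\big(X'+(\bF-\bF')Y',\bF\big)$, so Lemma \ref{lem:compare} gives the stated bound.
\end{proof}

\end{document}
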